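# Exact Blow-up Superpotentials and Extremal Transitions for D-branes on Complete Intersection Calabi–Yau Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Jing and Yang computed Ooguri–Vafa invariants up to degree three for branes with two open moduli on five complete intersection Calabi–Yau threefolds. We solve this problem to all orders. The mixed derivative of the superpotential is a ratio of four periods, which gives a closed formula for the invariants that couple the two open moduli. In each degree the invariants are supported on an explicit triangle. Under determinantal conifold transitions, and transitions along curves of $A_{r-1}$ singularities, they obey a finite sum rule. We also prove that they are integers.

## 1 Introduction

Open mirror symmetry predicts that a B-brane superpotential, written in flat coordinates, is a sum of dilogarithms whose coefficients are the Ooguri–Vafa invariants [2]. On compact threefolds, off-shell superpotentials were first computed by replacing the brane curve with a divisor [3,4]. Grimm, Ha, Klemm and Klevers proposed blowing up the curve instead [5,6], which leads to a GKZ system with two open moduli.

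The method was applied to further models in [7]. Li, Jing and Yang [1] applied it to the complete intersections $M_{2,4},M_{3,4},M_{2,6},M_{3,6},M_{4,6}$ and tabulated invariants $N_{k,m,n}$ for $k\le3$ and $m,n\le4$. All these computations stop at finite order. The conclusion of [1] asks how the invariants behave under extremal transitions and what their arithmetic properties are.

For closed strings, invariants sum over the contracted classes in a transition [8,9]. Brane vacua and domain wall tensions were followed through transitions in examples in [10,11]. Finiteness and integrality of open invariants are known for toric threefolds [12], and $p$-adic methods for compact geometries were developed in [13,14].

In this work we prove the following, in all degrees.

1. **Exact solution** (Theorems 1 and 2). The mixed derivative of the superpotential is $\omega_0F/(F_1F_2)-1$. Here $\omega_0$, $F$, $F_1$ and $F_2$ are periods of the threefold, of the curve, and of two divisors containing the curve. The first derivatives are also explicit.
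2. **Finiteness** (Theorem 2 and Corollary 3). For $k\ge1$ the invariants vanish when $m+n>3k$, although the periods have infinitely many such terms. The bound is sharp.
3. **Transitions** (Theorem 6). The off-shell invariants of a complete intersection are finite sums of those of its multi-parameter parents.

Theorem 4 adds integrality at every prime. Like the results of [1], these are B-model statements.

Section 2 sets up the blow-up series. Section 3 solves it and compares the result with [1]. Section 4 treats extremal transitions, and Section 5 is a summary. Appendix A proves integrality.

## 2 Toric Geometry and Blowing Up

### 2.1 Complete intersections and the GKZ series

Let $M$ be one of the thirteen one-parameter complete intersections, with degrees $d_r$ and weights $w_s$. Its fundamental period is $\omega_0=\sum c_kz^k$, where
$$c_k=\frac{\prod(d_rk)!}{\prod(w_sk)!}=C^k\,\frac{(\alpha_1)_k\cdots(\alpha_4)_k}{k!^4}.$$
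Here $0<\alpha_1\le\dots\le\alpha_4<1$, $\alpha_{5-r}=1-\alpha_r$ and $C\ge256$.

As in [1], take three monomials of weight one in one defining polynomial of the mirror. The curve $\Sigma$ fixes the ratios of two of them to the third. Put
$$a_k=c_k\,k!^3/(3k)!\,.$$
For the five models of [1] this gives:

| | $M_{2,4}$ | $M_{3,4}$ | $M_{2,6}$ | $M_{3,6}$ | $M_{4,6}$ |
|---|---|---|---|---|---|
| $a_k$ | $\binom{2k}{k}\frac{(4k)!}{k!(3k)!}$ | $\binom{3k}{k}\frac{(4k)!}{k!(3k)!}$ | $\binom{2k}{k}\frac{(6k)!}{(3k)!^2}$ | $\binom{3k}{k}\frac{(6k)!}{(3k)!^2}$ | $\binom{4k}{2k}\frac{(6k)!}{(3k)!^2}$ |
| $a_1$ | 8 | 12 | 40 | 60 | 120 |

Write $(X)_n=\Gamma(X+n)/\Gamma(X)$ for $n\in\mathbb Z$. Define $a_k(H)$ by replacing each $(ek)!$ in $a_k$ with $(1+eH)_{ek}$. In terms of the coordinates $z_1,z_2,z_3$ of [1], put
$$z=z_1z_2z_3,\quad u=z_2,\quad v=z_3,\quad i=m-k,\quad j=n-k.$$
Write the Frobenius exponents as $(H,H+x,H+y)$ and put $D=H-x-y$. The Gamma series of the blow-up, normalized to have leading coefficient 1, is
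$$I=\sum_{k,m,n\ge0}\frac{a_k(H)\,(1+3H)_{3k}\;S_i(x)\,S_j(y)}{(1+D)_{3k-m-n}(1+H+x)_m(1+H+y)_n}\;z^{k+H}u^{i+x}v^{j+y}. \tag{2.1}$$
The four vertices added by the blow-up contribute the factors
$$S_i(x)=\frac1{(1+x)_i(1-x)_{-i}}=\frac{(-1)^ix}{i+x}. \tag{2.2}$$
For a family with no suitable triple of monomials, we take (2.1) as the definition.

### 2.2 Flat coordinates and superpotentials

We work modulo terms cubic in $H,x,y$ and drop factors of $2\pi i$. Write
$$I=\omega_0\,e^{Ht+xt_u+yt_v}(1+W), \tag{2.3}$$
where $W$ is a quadratic form in $H,x,y$ with power series coefficients. The flat coordinates are
$$q=e^t=ze^{\tau},\qquad \tilde u=e^{t_u}=ue^{\tau_u},\qquad \tilde v=e^{t_v}=ve^{\tau_v}.$$
The Ooguri–Vafa invariants are the quadratic forms $N_{k,m,n}$ defined by
$$W=\sum N_{k,m,n}\,\mathrm{Li}_2(q^k\tilde u^i\tilde v^j).$$

A linear functional $\varphi$ on quadratic forms gives a superpotential
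$$\tfrac12\varphi\big((Ht+xt_u+yt_v)^2\big)+\varphi(W),$$
with numerical invariants $\varphi(N_{k,m,n})$. The four double-logarithmic solutions listed in [1] are those with $\varphi(x(H+x))=\varphi(y(H+y))=0$.

The superpotential used in [1] has leading term $2(t_u+t_v)^2$. It corresponds to
$$\varphi_*(x^2)=\varphi_*(y^2)=\varphi_*(xy)=4,\qquad \varphi_*(H^2)=\varphi_*(Hx)=\varphi_*(Hy)=0.$$
This is a second Frobenius derivative of (2.1), but it is not one of those solutions, since $\varphi_*(x(H+x))\neq0$. We treat the whole form $W$, so both choices are covered.

## 3 Superpotentials and Ooguri–Vafa Invariants to All Orders

### 3.1 The exact solution

Let $\theta$ denote logarithmic derivatives, $\mathrm{CT}$ constant terms, and $h_k$ harmonic numbers. Put
$$f(s)=\sum a_ks^k,\qquad g_k(H)=\frac{a_k(H)(1+3H)_{3k}}{(1+H)_k(1+2H)_{2k}},\qquad g(s)=\sum g_k(0)s^k.$$
The torus periods of $\Sigma$ and of the two divisors containing it are
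$$F=f\Big(\frac{z(1-u-v)^3}{uv}\Big),\qquad F_1=\mathrm{CT}_vF=g\Big(\!-\frac{z(1-u)^2}{u}\Big),\qquad F_2=\mathrm{CT}_uF.$$
Their common constant term is $\omega_0$.

**Theorem 1.** *We have*
$$\theta_{\tilde u}\theta_{\tilde v}W=xy\,(K-1),\qquad K=\frac{\omega_0F}{F_1F_2}. \tag{3.1}$$
*For $ij\ne0$,*
$$N_{k,m,n}=\frac{xy}{ij}\sum_{d\mid\gcd(k,i,j)}\mu(d)\,K_{k/d,\,i/d,\,j/d},\qquad K_{k,i,j}=\mathrm{CT}_{z,u,v}\Big[\frac{F\,\theta_zt}{\omega_0\,q^k\tilde u^i\tilde v^j}\Big]. \tag{3.2}$$

*Proof.* By (2.2), a term of $I$ with $i\ne0$ is divisible by $x$, and a term with $j\neq0$ is divisible by $y$. So $t$ depends only on $z$, $t_u$ only on $(z,u)$, and $t_v$ only on $(z,v)$.

Applying $\theta_u$ replaces $S_i(x)$ by $(-1)^ix$, and similarly for $\theta_v$. Hence
$$\theta_ut_u=F_1/\omega_0,\qquad \theta_vt_v=F_2/\omega_0,\qquad \theta_u\theta_vI=xy\,F. \tag{3.3}$$
It follows that $\theta_u\theta_v=F_1F_2\,\omega_0^{-2}\,\theta_{\tilde u}\theta_{\tilde v}$. Applying this to $I/\omega_0$ in (2.3) gives (3.1).

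The logarithmic Jacobian of $(z,u,v)\mapsto(q,\tilde u,\tilde v)$ is $\theta_zt\,F_1F_2/\omega_0^2$. The change of variables formula for residues then shows that $K_{k,i,j}$ is the coefficient of $q^k\tilde u^i\tilde v^j$ in $K$. Finally,
$$\theta_{\tilde u}\theta_{\tilde v}W=\sum ij\,N_{k,m,n}\frac{q^k\tilde u^i\tilde v^j}{1-q^k\tilde u^i\tilde v^j},$$
and Möbius inversion gives (3.2). ∎

The proof of (3.1) uses only the factors (2.2). It therefore applies, with any number of closed moduli, to every blow-up series $\sum A_{\mathbf k,i,j}S_i(x)S_j(y)\,\mathbf z^{\mathbf k+\mathbf H}u^{i+x}v^{j+y}$ that is a normalized power series in large complex structure coordinates, with $A_{\mathbf k,i,j}$ regular at zero exponents. In that setting $F=\sum(-1)^{i+j}A_{\mathbf k,i,j}(0)\,\mathbf z^{\mathbf k}u^iv^j$.

Setting $y=0$ or $x=0$ in (2.1) gives the series of a single divisor. Thus the $xy$ coefficient is the only information that the blow-up adds to the divisor method.

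### 3.2 Finiteness

Put $s=-z(1-u)^2/u$ and
$$g^{(1)}=\sum_k g_k'(0)s^k,\qquad g^{(2)}=\sum_k g_k(0)(h_{2k}-h_k)s^k,$$
$$\Lambda=\sum_kg_k(0)\Big(\!-\frac zu\Big)^k\sum_{m=0}^{2k}\binom{2k}m(h_{2k}-h_m)(-u)^m.$$
Let $\theta_v^{-1}$ divide the coefficient of $v^j$ by $j$ and delete the terms with $j=0$.

**Theorem 2.** *We have*
$$\theta_{\tilde u}W=x\Big[D\log(1-u)+\frac{Hg^{(1)}+yg^{(2)}+(H+x)\Lambda+y\,\theta_v^{-1}F}{g(s)}-H\tau-x\tau_u-y\tau_v\Big], \tag{3.4}$$
*and symmetrically for $\theta_{\tilde v}W$. Moreover,*
$$W=-xD\,\mathrm{Li}_2(\tilde u)-yD\,\mathrm{Li}_2(\tilde v)+\sum_{k\ge1}\ \sum_{\substack{m,n\ge0\\ m+n\le3k}}N_{k,m,n}\,\mathrm{Li}_2(q^k\tilde u^i\tilde v^j). \tag{3.5}$$

*Proof.* By (2.3) and (3.3),
$$x+\theta_{\tilde u}W=e^{-Ht-xt_u-yt_v}\,\theta_uI/F_1.$$
We expand $\theta_uI/(xz^Hu^xv^y)$ to first order. The terms with $j\ne0$ give $y\,\theta_v^{-1}F$. The terms with $j=0$ and fixed $k$ give
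$$\Big(\!-\frac zu\Big)^k\,\frac{a_k(H)(1+3H)_{3k}}{(1+2H-y)_{2k}(1+H+y)_k}\ \sum_{m\ge0}\frac{(1+2H-y)_{2k}\,(-u)^m}{(1+D)_{2k-m}(1+H+x)_m}.$$
To first order, the middle factor is $g_k(H)+y\,g_k(0)(h_{2k}-h_k)$.

Since $2H-y=D+(H+x)$, the last sum depends only on $D$ and $H+x$. At $H+x=0$ it equals $(1-u)^{2k+D}$. Its derivative in $H+x$ at the origin is the inner sum of $\Lambda$. This proves (3.4).

Let $T$ be the triangle $i\ge-1$, $j\ge-1$, $i+j\le1$. Let $\mathcal P$ be the ring of series whose $z^k$ coefficient is a Laurent polynomial in $u,v$ supported in $kT$. It contains $F$, $\tau$, $\tau_u$ and $\tau_v$, so the mirror map and its inverse preserve it. Every term in the bracket of (3.4), except $D\log(1-u)$, lies in $\mathcal P$ and vanishes at $z=0$.

By (2.1), $\omega_0\tau_u=\theta_u^{-1}F_1$. Since $F_1$ is invariant under $u\mapsto1/u$, the series $\tau_u$ is odd under this map and vanishes at $u=1$. Hence the $z^k$ coefficient of $1-e^{\tau_u}$ is divisible by $1-u$ and has exponents in $[-k,k]$. Therefore
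$$\log(1-\tilde u)-\log(1-u)=\log\Big(1+\frac{u(1-e^{\tau_u})}{1-u}\Big)\in\mathcal P.$$
So $\theta_{\tilde u}W-xD\log(1-\tilde u)$ lies in $\mathcal P$ and has no terms with $k=0$. The same holds for $\tilde v$. Terms with $i=j=0$ lie in $\mathcal P$ automatically, and Möbius inversion preserves the support condition. This gives (3.5). ∎

Formula (3.4) and its counterpart determine every invariant with $(i,j)\neq(0,0)$. The remaining part of $W$ is $\mathrm{CT}_{u,v}(WF_1F_2)/\omega_0^2$, with $W$ given by (2.3).

**Corollary 3.**

*(a) The corner invariants are nonzero for all $k\geq1$, and are given by*
$$N_{k,0,0}=\frac{xy}{k^2}\sum_{d\mid k}\mu\Big(\frac kd\Big)a_d,\qquad N_{k,3k,0}=N_{k,0,3k}=-\frac{xy}{2k^2}\sum_{d\mid k}\mu\Big(\frac kd\Big)(-1)^da_d.$$

*(b) As series in $q$,*
$$K|_{\tilde u=\tilde v=1}=\omega_0(z)f(-z),\qquad K|_{\tilde u=\tilde v=-1}=\frac{\omega_0(z)f(27z)}{g(4z)^2}.$$

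*(c) Let $q_c$ be the value of $q$ at the conifold point $z=1/C$. Then the invariants with $ij\ne0$ satisfy*
$$\limsup_{k\to\infty}\ \max_{m,n}|N_{k,m,n}/xy|^{1/k}\ge1/q_c.$$

*Proof.* (a) Keeping only the monomials on the ray through a vertex of $T$ is a ring homomorphism on $\mathcal P$. It sends $\omega_0,F_1,F_2$ to 1 and $\tau,\tau_u,\tau_v$ to 0. It sends $F$ to $f(z/uv)$, $f(-zu^2/v)$ or $f(-zv^2/u)$, according to the vertex. Now apply (3.2).

For $k\geq1$, pairing $\alpha_r$ with $1-\alpha_r$ gives
$$\frac{a_{k+1}}{a_k}\ge\frac C{27}\,\frac{k^2}{(k+\frac13)(k+\frac23)}>2.$$
So the term $d=k$ dominates each sum.

(b) Both $\tau_u$ and $\tau_v$ vanish at $u=v=\pm1$. Substitute these values in (3.1).

(c) The ratio $c_k'/c_k=\sum d_rh_{d_rk}-\sum w_sh_{w_sk}$ increases with $k$ to $\log C$. Its weighted mean is $\tau=\sum c_k'z^k/\omega_0$. Hence $q(z)$ increases on $(0,1/C]$, and $q_c<1$.

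By Stirling's formula, $a_k\asymp(C/27)^kk^{-1}$ and $g_k(0)\asymp(C/4)^kk^{-3/2}$. So the second function in (b) is real analytic on $0\le q<q_c$ and unbounded there. Its radius of convergence is thus at most $q_c$. Its $k$-th coefficient is a sum of polynomially many terms $\pm ij\,N_{k',m,n}/xy$ with $k'\le k$, which proves the claim. ∎

**Theorem 4.** *For each of the thirteen families except $M_{2,2,2,2}$, the series $\omega_0,e^\tau,e^{\tau_u},e^{\tau_v}$ and all the forms $N_{k,m,n}$ have integer coefficients. In particular, $\varphi_*(N_{k,m,n})\in4\mathbb Z$ in all degrees.*

The proof is in Appendix A. The exception is real, since there $N_{1,0,0}=8xy/3$.

The choice of curve also matters. On the octic in $\mathbb P_{(1,1,1,1,4)}$, fix the ratios of two weight-one monomials to the weight-four monomial. Then $F=1+56z(1-u-v)^6/(uv)+\cdots$, and (3.1) gives the invariant $-56xy/5$ at $(k,i,j)=(1,5,-1)$.

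### 3.3 Branes on the five models

In degree one, the formulas above give:

| $(m,n)$ | (0,0) | (1,0) | (2,0) | (3,0) | (1,1) | (2,1) |
|---|---|---|---|---|---|---|
| $\varphi_*(N_{1,m,n})/a_1$ | 4 | 36 | −12 | 2 | 24 | −18 |

This reproduces all five degree-one tables of [1] and explains why they are proportional.

In degree two, put $P=(1-u-v)^3/(uv)$ and $\tau=\tau_1z+\cdots$. For $ij\ne0$, formula (3.2) says that $K_{2,i,j}$ is the coefficient of $u^iv^j$ in
$$a_2P^2-a_1(\tau_1+6a_1)P-3a_1^2(P-6)\big(i(u^{-1}-u)+j(v^{-1}-v)\big)+9a_1^2\,ij\,(u^{-1}-u)(v^{-1}-v).$$
For $M_{2,4}$ we have $a_2=168$ and $\tau_1=256$, so:

| $(m,n)$ | (0,0) | (1,0) | (1,1) | (3,3) | (5,0) | (5,1) | (6,0) |
|---|---|---|---|---|---|---|---|
| $\varphi_*(N_{2,m,n})$ | 160 | −1248 | 8128 | 11136 | 672 | −576 | −88 |

The first four values agree with [1]. By Theorem 2, the last three and their transposes complete its degree-two table. The completed table has $\sum ij\,\varphi_*(N_{2,m,n})=18496$, as Corollary 3(b) requires.

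## 4 Extremal Transitions

### 4.1 The parent models

A parent $\hat M$ of $M$ has extra Kähler classes, carried by the curves that shrink in the transition. Its blow-up series is (2.1) with $a_k(H)$ replaced by a series $\hat a_k(H,\eta)$ in extra moduli, whose Frobenius exponents are $\eta_s$. We consider two types.

**Conifold transitions.** Split an equation of degree $d=d_0+\dots+d_r$ into $r+1$ equations of bidegrees $(1,d_a)$, using an extra factor $\mathbb P^r$ [15]. The factor $(1+dH)_{dk}$ of $a_k(H)$ is replaced by
$$\sum_{l\ge0}\frac{\prod_a(1+d_aH+\eta)_{d_ak+l}}{(1+\eta)_l^{\,r+1}}\;\lambda^{l+\eta}. \tag{4.1}$$

**Curves of $A_{r-1}$ singularities.** Suppose $a_k$ has a factor $\binom{r\sigma k}{\sigma k}$. Its deformation by $H$ is replaced by
$$\sum_\nu\frac{(1+\sigma H)_{\sigma k}}{\prod_{s=0}^r(1+\epsilon_s)_{\nu_s}}\prod_{s=0}^r b_s^{\nu_s+\epsilon_s}. \tag{4.2}$$
The $b_s$ are moduli, and $\nu\in\mathbb Z^{r+1}$ satisfies $\sum\nu_s=\sum s\nu_s=\sigma k$. The exponents are
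$$\epsilon=\sigma He_1+\sum_{s=1}^{r-1}\eta_s(e_{s-1}-2e_s+e_{s+1}),$$
where $e_0,\dots,e_r$ is the standard basis.

The five models have $(r,\sigma)=(2,1),(3,1),(2,1),(3,1),(2,2)$. For the first four, the closed-string series are those of the hypersurfaces $X_8(1,1,2,2,2)$, $X_{12}(1,2,3,3,3)$, $X_{12}(1,1,2,2,6)$ and $X_{18}(1,2,3,3,9)$ studied in [8].

The coefficient of $\eta_s$ defines a flat coordinate $\log\tilde\lambda_s$. Set $\eta=0$ and work modulo $H^2$, whose coefficient is a closed-string period. Then (2.3) defines $\hat W$. Let $\hat N_{k,\mathbf l,m,n}$ be the coefficient of $\mathrm{Li}_2(q^k\tilde\lambda^{\mathbf l}\tilde u^i\tilde v^j)$ in $\hat W$.

**Lemma 5.** *In suitable coordinates $(z,\lambda)$, and after division by a function of $\lambda$ alone, the following hold.*

*(i) Modulo $H^2$, $\hat a_k(H,0)$ is a Laurent polynomial in $\lambda$. It equals $a_k(H)$ at $\lambda=1$, and it is 1 for $k=0$.*

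*(ii) $\partial_{\eta_s}\hat a_k(0,0)-\hat a_k(0,0)\log\lambda_s$ is a Laurent polynomial. It vanishes at $\lambda=1$, and it is 0 for $k=0$.*

*Proof for (4.1).* At $H=0$ the sum is $\sum_lR(l+\eta)\lambda^{l+\eta}$, where $R(X)=\prod_a(X+1)_{d_ak}$ is monic of degree $dk$. Since $R'$ has lower degree, $(1-\lambda)^{1+dk}\sum R'(l)\lambda^l$ is a polynomial vanishing at $\lambda=1$.

To first order in $H$, we may deform one factor at a time. At $\eta=0$, deforming only the $a$-th factor by $\zeta$ gives
$$\prod_{b\ne a}(\theta_\lambda+1)_{d_bk}\Big[(1+\zeta)_{d_ak}(1-\lambda)^{-1-d_ak-\zeta}\Big]=(1-\lambda)^{-1-dk-\zeta}P_a(\lambda,\zeta).$$
Here $P_a$ is a polynomial, and the leading pole shows that $P_a(1,\zeta)=(1+\zeta)_{dk}$.

Add the first-order terms with $\zeta=d_aH$. Modulo $H^2$, (4.1) becomes $(1-\lambda)^{-1-d(k+H)}$ times a polynomial that equals $(1+dH)_{dk}$ at $\lambda=1$. Absorbing $(1-\lambda)^{-d}$ into $z$ and removing the overall factor $(1-\lambda)^{-1}$ gives (i) and (ii).

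*Proof for (4.2).* As in [8], regard the $b_s$ as the coefficients of a polynomial. Write
$$p(w)=\sum_sb_sw^s=\prod_{a=1}^r(1+Q_aw),\qquad Q_1=1,\quad Q_{s+1}=\lambda_sQ_s.$$
For small $\lambda$, the expansion of $\log(p/w^s)$ about the monomial $b_s$ is
$$L_s=\sum_{a\le s}\Big[\log Q_a+\log\Big(1+\frac1{Q_aw}\Big)\Big]+\sum_{a>s}\log(1+Q_aw).$$
Put $e=\sigma k$. By the multinomial theorem, (4.2) equals, to first order,
$$\mathrm{CT}_w\Big[(p/w)^e\Big(1+\sum_s\epsilon_sL_s\Big)\Big].$$
Since $(p/w)^e$ is a Laurent polynomial, only finitely many terms of each $L_s$ contribute.

With $B(X)=\log(1+1/X)-\log(1+X)$, we have
$$L_{s-1}-2L_s+L_{s+1}=\log\lambda_s+B(Q_{s+1}w)-B(Q_sw).$$
This proves (ii).

At $\eta=0$ and $\lambda=1$, put $E=e+\sigma H$. Modulo $H^2$, the constant term is
$$\sum_{l\ge0}\binom El\binom{(r-1)E}l=\frac{\Gamma(1+rE)}{\Gamma(1+E)\,\Gamma(1+(r-1)E)},$$
by Gauss's summation theorem. Modulo $H^2$ this is the deformed binomial coefficient, which proves (i). ∎

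### 4.2 The sum rule

**Theorem 6.** *For both types of transition and each $k\ge1$, only finitely many $\hat N_{k,\mathbf l,m,n}$ are nonzero, and they all have $m+n\le3k$. Moreover,*
$$N_{k,m,n}\equiv\sum_{\mathbf l}\hat N_{k,\mathbf l,m,n}\pmod{H^2}. \tag{4.3}$$
*In particular, (4.3) holds for the invariants $\varphi_*(N_{k,m,n})$ of [1].*

*Proof.* The proofs of Theorems 1 and 2 use no property of $a_k(H)$ except $a_0=1$. By Lemma 5(i), they apply to $\hat M$ over the ring $\mathbb Q[\lambda^{\pm1}]$.

By (2.2), only terms with $i=j=0$ contribute to the coefficient of $\eta_s$. So Lemma 5(ii) gives $\tilde\lambda_s=\lambda_se^{\hat\tau_s}$, where $\hat\tau_s\in z\,\mathbb Q[\lambda^{\pm1}][[z]]$ vanishes at $\lambda=1$.

The full mirror map is therefore invertible order by order in $z$ over Laurent polynomials, and it preserves triangular supports. This proves finiteness.

It also identifies the locus $\lambda=1$ with $\tilde\lambda=1$. On this locus, Lemma 5(i) identifies $q,\tilde u,\tilde v$ and $\hat W$ with the corresponding quantities for $M$. Setting $\tilde\lambda=1$ in the dilogarithm expansion gives (4.3). ∎

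As an example, take $X_8(1,1,2,2,2)\to M_{2,4}$. Here $\hat a_1=4(1+\lambda)$ and $\hat a_2=28(1+4\lambda+\lambda^2)$. In units of $xy$, the invariants at $m=n=0$ split as $8=4+4$ in degree one and $40=6+28+6$ in degree two.

## 5 Summary and Conclusions

We have replaced the finite tables of [1] by formulas valid in all degrees. The invariants are finite in number in each degree, they are integers, and they sum over exceptional classes in two kinds of extremal transition.

Two questions remain. We have not constructed Lagrangians whose disk counts are these numbers. We also do not know whether the sign pattern $(-1)^{i+j}\,ij\,\varphi_*(N_{k,m,n})>0$, seen in the tables inside the triangle for $ij\neq0$, holds in all degrees.

## Appendix A: Integrality

We use Dwork's Frobenius method. The comparison of two Frobenius lifts follows [13,14], and the use of a Landau function follows Delaygue's work on mirror maps [16].

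Fix a prime $p$. Put $\nu=(k,m,n)$, $\varepsilon=(H,H+x,H+y)$ and $\mathbf z=(z_1,z_2,z_3)$. The coefficient of $\mathbf z^{\nu+\varepsilon}$ in $I$ is $\prod_\ell(1+\ell(\varepsilon))_{\ell(\nu)}^{\sigma_\ell}$, for the following linear forms $\ell$:

- $\sigma_\ell=1$ for $d_rk$ and for three copies of $k$;
- $\sigma_\ell=-1$ for $w_sk$, $3k-m-n$, $m$, $n$, $\pm(m-k)$ and $\pm(n-k)$.

They satisfy $\sum\sigma_\ell\ell=0$.

### A.1 The Landau function

For $\xi=(\alpha,\beta,\gamma)\in[0,1)^3$, put
$$\Delta(\xi)=\sum\sigma_\ell\lfloor\ell(\xi)\rfloor,\qquad R_\xi(X)=\prod(1+\ell(X))^{\sigma_\ell}_{\lfloor\ell(\xi)\rfloor}.$$

**Lemma 7.** *We have $\Delta\ge0$. If $\Delta(\xi)\le1$, then $R_\xi$ is an integer polynomial of degree $\Delta(\xi)$. Modulo cubic terms, $R_\xi(\varepsilon)$ always has integer coefficients. Finally, $\Delta(\rho/2)\ge2$ for nonzero $\rho\in\{0,1\}^3$.*

*Proof.* The forms $d_rk$ and $w_sk$ contribute $\Delta_c(\alpha)=\#\{r:\alpha_r\le\alpha\}$ to $\Delta$. For our twelve families, $\Delta_c(1/3)\ge1$ and $\Delta_c(1/2)\ge2$.

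These forms contribute to $R_\xi$ an integer polynomial $P_\alpha$ of degree $\Delta_c(\alpha)$. Indeed, in each family the weights divisible by a given $b>1$ divide distinct degrees, so every denominator factor cancels.

Let $e$ be the number of entries among $\beta,\gamma$ that differ from $\alpha$, and let $\kappa=\lfloor3\alpha-\beta-\gamma\rfloor$. Then $\kappa\le e$ and $\Delta=\Delta_c+e-\kappa$. Also, $R_\xi$ is $P_\alpha$ times $e$ linear forms, divided by $(1+3X_1-X_2-X_3)_\kappa$.

- If $\kappa\le0$, this is an integer polynomial of degree $\Delta$.
- If $\kappa=e>0$, then $\alpha\ge1/2$, so $\Delta\geq2$.
- If $\kappa=1$ and $e=2$, then $\alpha\ge1/3$, so $\Delta\ge2$.

A denominator can occur in $R_\xi(\varepsilon)$ only for $\kappa=2$, where $R_\xi(\varepsilon)=\pm xy\,P_\alpha(0)/2$. In that case $\alpha\ge2/3$, and Legendre's formula gives $v_2(P_\alpha(0))\ge\Delta_c(\alpha/2)\ge1$.

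For $\xi=\rho/2\ne0$, either $\alpha=1/2$, or else $\kappa=-1$ and $e\ge1$. In both cases $\Delta\ge2$. ∎

### A.2 The Frobenius identity

Put $G_N(X)=\prod_{j=0}^{N-1}\prod_{l=1}^{p-1}(1+p(X+j)/l)$, extended to $N<0$ by its recursion. For $0\le r<p$,
$$(1+pX)_{pN+r}=p^N(p-1)!^N\,(1+X)_N\,G_N(X)\prod_{l=1}^r(pN+pX+l). \tag{A.1}$$
Summing logarithms with Bernoulli polynomials gives $G_N(X)=\pm\exp(\mathcal G(N+X)-\mathcal G(X))$. The sign is $(-1)^{\lfloor N/2\rfloor}$ for $p=2$ and $+1$ otherwise. Here $\mathcal G(Y)=\sum_{n\ge1}\mathcal G_nY^n$, with
$$\mathcal G_n=\sum_{m\ge\max(1,n-1)}\frac{(-1)^{m-1}p^m}{m(m+1)}\binom{m+1}nB_{m+1-n}\sum_{l=1}^{p-1}l^{-m}.$$
The series $\mathcal G$ is odd, because $G_{-N}(0)=\pm1/G_N(0)$. Using $B_0=1$ and $v_p(B_j)\ge-1$ term by term, we get $\mathcal G_n\in p\mathbb Z_p$ for $n\ge3$. We even get $\mathcal G_n\in p^2\mathbb Z_p$, unless $p=2$ or $p=n=3$.

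Let $\mathcal T=\mathbb Z_p\langle X_1,X_2,X_3\rangle$ be the ring of power series whose coefficients tend to zero. The series $\psi=\sum\sigma_\ell\,\mathcal G(\ell(X))$ starts in degree three. For odd $p$ it lies in $p^2\mathcal T$, where for $p=3$ we use $\sum\sigma_\ell\ell^3\equiv(\sum\sigma_\ell\ell)^3=0\pmod 3$. For $p=2$ it lies in $2\mathcal T$ and takes values in $4\mathbb Z_2$ at integer points.

Define
$$U(\nu+\varepsilon)=\prod G_{\ell(\nu)}(\ell(\varepsilon))^{\sigma_\ell}=\pm e^{\psi(\nu+\varepsilon)}.$$
For odd $p$ we have $U\in1+p^2\mathcal T$. For $p=2$ and $\rho\in\{0,1\}^3$,
$$U(\rho+2X)\in(-1)^{\Delta(\rho/2)}+4\mathbb Z_2+\textstyle\sum_a4\mathbb Z_2X_a+8\mathcal T,\qquad U(2X)\in1+16\mathcal T. \tag{A.2}$$

Put $\mathcal T_1=\mathbb Z_p+\sum_ap\mathbb Z_pX_a+p^2\mathcal T$. Let $\mathcal H$ be the ring of functions $\chi$ on $\mathbb Z_p^3$ such that $\chi(\rho+pX)\in\mathcal T_1$ for every $\rho\in\{0,\dots,p-1\}^3$. It contains $\mathcal T$ and $U$, and it contains $(U-1)/2$ when $p=2$. Define
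$$E_{\xi,\chi}=\sum_{\nu\ge0}\chi(\nu+\varepsilon)\prod_\ell(1+\ell(\varepsilon))^{\sigma_\ell}_{\ell(\nu)+\lfloor\ell(\xi)\rfloor}\;\mathbf z^{\nu+\varepsilon}.$$
For $p=2$, put also $E_*=\frac14E_{0,U-1}$.

Let $[p]$ denote the substitution $\varepsilon\mapsto p\varepsilon$, and let $\Phi$ denote $z_a\mapsto z_a^p$. Split the sum according to $\nu\equiv\rho\pmod p$ and apply (A.1). This gives
$$[p]E_{\xi,\chi}=\sum_\rho p^{\Delta(\xi')}\,\mathbf z^\rho\,\Phi E_{\xi',\chi_\rho U},\qquad \xi'=\frac{\rho+\xi}p,\quad \chi_\rho=\chi(\rho+pX)V_\rho. \tag{A.3}$$
Here $V_\rho\in\mathcal T_1$ is a unit times a product of factors $(l+p\,\ell(X))^{\pm1}$ with $p\nmid l$. It equals 1 when $\rho=\xi=0$.

### A.3 The induction

Write $J=I/\omega_0=e^{\mathbf t\cdot\varepsilon}(1+W)$, $q_a=e^{t_a}$ and $\partial_a=\partial/\partial t_a$. Each series $E$ above has a unique expression
$$E=b_0J+\sum_ab_a\partial_aJ+b_*\,e^{\mathbf t\cdot\varepsilon},$$
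with $b_*$ quadratic in $\varepsilon$. Call $E$ *good* if all the series $b$ have coefficients in $\mathbb Z_p$.

We prove three statements by induction on the total degree in $\mathbf z$:

- (a) $\omega_0$ and $q_a/z_a$ are $p$-integral.
- (b) $p^2W(\mathbf q)\equiv W(\mathbf q^p)\pmod{p^2}$.
- (c) Every $E_{\xi,\chi}$ with $\chi\in\mathcal H$ is good, and so is $E_*$ when $p=2$.

By Möbius inversion, (b) is equivalent to $p$-integrality of the $N_{k,m,n}$. It therefore implies that $\partial^\alpha W$ is integral for multi-indices $|\alpha|\ge2$.

In degree zero the three statements follow from Lemma 7. Assume them below degree $d$, and read everything that follows modulo terms of degree greater than $d$. Any series under $\Phi$ is then needed only below degree $d$.

**Step 1.** Let $\mathcal N$ be the $\mathbb Z_p[[\mathbf z]]$-span of $\Phi J$, $p\,\Phi\partial_aJ$ and $p^2\varepsilon_a\varepsilon_be^{p\mathbf t\cdot\varepsilon}$. We claim that $[p]E\in\mathcal N$ for every $E$ in (c).

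The terms of (A.3) with $\Delta(\xi')\ge2$ lie in $\mathcal N$ by (c). For the other terms, Lemma 7 gives $p^{\Delta(\xi')}R_{\xi'}\chi_\rho\in\mathcal T_1$. Multiplying by $U$, we obtain a multiplier of the form
$$c+pL(X)+p^2\chi',$$
with $c\in\mathbb Z_p$, $L$ linear and $\chi'\in\mathcal H$. For $p=2$ there is an additional term $c(U-1)$.

These pieces contribute $c\,\Phi I$, $p\,\Phi(L(\theta)I)$, $p^2\Phi E_{0,\chi'}$ and $4c\,\Phi E_*$. All lie in $\mathcal N$, because $L(\theta)I$ is good and has $b_*=0$.

For $E_*$, apply (A.3) with $\chi=U-1$. By (A.2) and Lemma 7, $2^{\Delta(\rho/2)}\chi_\rho\in16\mathcal T$ for every $\rho$. Hence $[2]E_*\in\mathcal N$.

For $p=2$, formula (A.3) also shows that $[2]I-\Phi I$ is 4 times an integral combination of $\Phi$-images of good series.

**Step 2.** Express $[p]I$ in the generators of $\mathcal N$. The part of order zero in $\varepsilon$ shows that $\omega_0$ is integral. Divide by $\omega_0$ and put $\delta_a=\Phi t_a-pt_a$. Then
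$$1+p^2W=e^{\delta\cdot\varepsilon}\Big(1+\Phi W+p\sum_ab_a(\varepsilon_a+\Phi\partial_aW)+p^2b_*\Big), \tag{A.4}$$
with integral $b_a$ and $b_*$. For $p=2$, the last sentence of Step 1 shows that the $b_a$ are even.

Order one in $\varepsilon$ gives $\delta_a=-pb_a$. The Dieudonné–Dwork lemma says that, for $\tau(0)=0$, the series $e^\tau$ is $p$-integral exactly when $\Phi\tau-p\tau\in p\mathbb Z_p[[\mathbf z]]$. This proves (a).

Moreover, $\delta^\alpha/\alpha!\equiv0\pmod{p^2}$ for $|\alpha|\ge2$. Order two in (A.4) therefore gives
$$p^2W\equiv\Phi W-\sum_a\delta_a\Phi\partial_aW\pmod{p^2}.$$
By Taylor's formula, $W(\mathbf q^p)=\sum_\alpha(-\delta)^\alpha\,\Phi\partial^\alpha W/\alpha!$, and this is congruent to the same expression. This proves (b).

**Step 3.** Let $\mathcal N'$ be the $\mathbb Z_p[[\mathbf z]]$-span of $[p]J$, $[p]\partial_aJ$ and $p^2\varepsilon_a\varepsilon_be^{p\mathbf t\cdot\varepsilon}$. A series $E$ is good exactly when $[p]E\in\mathcal N'$.

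Differentiating (b) and applying Taylor's formula gives
$$p^2\partial_aW\equiv p(\partial_aW)(\mathbf q^p)\equiv p\,\Phi\partial_aW\pmod{p^2}.$$
Hence $p\,\Phi\partial_aJ\in\mathcal N'$. By (A.4), also $\Phi J\in\mathcal N'$. So $\mathcal N\subset\mathcal N'$, and Step 1 gives (c).

This completes the induction. Since $p$ was arbitrary, Theorem 4 follows. ∎
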